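\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Equilibria of the $p$-Laplacian]{Symmetry and its failure for equilibria of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $p$-superharmonic functions that are critical for the $p$-Dirichlet integral under volume-preserving deformations. These \emph{equilibria} include the bounded solutions of $-\Delta_pu=f(u)$ with $f\ge0$ locally bounded and possibly discontinuous, and the potentials of self-gravitating fluids at rest. For $1<p\le N-1$ we prove that radial symmetry fails completely in the energy class: every $p$-superharmonic function in $W^{1,p}_0$ is a weak limit of equilibria. The same construction gives finite-energy hydrostatic equilibria in $\R^3$, with nonnegative integrable density and pressure, that fill any given bounded Lipschitz domain. The range of $p$ is sharp for the density result, since equilibria are closed under weak limits when $p>N-1$. We also prove that, for all $p$ and $N$, every Lipschitz equilibrium in a ball is radial.
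\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $1<p<\infty$ and $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Our starting point is the Dirichlet problem
\begin{equation}\label{eq:pro}
\begin{cases}
-\Delta_pu=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain and $f\ge0$.

In a ball, the radial symmetry of positive solutions goes back to Gidas, Ni and Nirenberg \cite{GNN}, for $p=2$ and Lipschitz $f$. Lions \cite{Lions} discovered that for $p=N=2$ the sign of $f$ can replace its regularity. His method was extended by Kesavan and Pacella \cite{KP} and by Serra \cite{Serra}, who treated locally bounded Borel functions $f\ge0$, under a structural condition if $p<N$. Zhan \cite{Zhan} recently removed that condition by means of Brock's continuous Steiner symmetrization \cite{B95,B00}. Ciraolo and Li \cite{CL} made Serra's theorem quantitative, with constants depending on bounds for $f$, $u$ and the boundary gradient.

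These results suggest that the nonlinearity plays no role beyond two of its consequences. The first is the inequality $-\Delta_pu\ge0$. The second is the conservation law
\begin{equation}\label{eq:law}
\dv\big(T(\nabla u)+PI\big)=0,\qquad T(\xi)=|\xi|^{p-2}\xi\otimes\xi-\tfrac1p|\xi|^pI,
\end{equation}
which holds with $P=\int_0^uf$ and is the source of the Pohozaev identity. If $-\Delta_pu=\rho$, then \eqref{eq:law} is the weak form of $\nabla P=\rho\nabla u$.

In applications, these two properties are often all that is given. For $p=2$, $N=3$ they describe a self-gravitating fluid at rest, with density $\rho$ and pressure $P$. By a classical theorem of Lichtenstein \cite{Lich}, a regular body of this kind is a ball. For $p=N=2$ they describe steady Euler flows with nonnegative vorticity. There, symmetry was proved by G\'omez-Serrano, Park, Shi and Yao for smooth compactly supported vorticities, patches and smooth vortex sheets \cite{GPSY,GPSY2}; see also Fan, Wang, Xie and Zhan \cite{FWXZ} for the $C^1$ Yudovich class.

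Both properties make sense for every function of finite energy, and in this paper we ask whether they force symmetry. Without a sign condition, weak solutions of equations like \eqref{eq:law} are known to be abundant \cite{DLS,CS}. However, the inequality $-\Delta_pu\ge0$ prevents oscillations of $\nabla u$ \cite{BM}, and in Delort's theorem \cite{Delort} it is the reason why the equation passes to weak limits. We show that it does not prevent a complete loss of symmetry when $p\le N-1$.

To state our results, let $D$ be a bounded Lipschitz domain or, if $p<N$, the whole of $\R^N$. Let $V(D)$ be the completion of $C_c^\infty(D)$ in the norm $\|\nabla u\|_{L^p}$. We say that $u\in V(D)$ is \emph{$p$-superharmonic} if $-\Delta_pu\ge0$ in distributions. We call it an \emph{equilibrium} if in addition
\begin{equation}\label{eq:stat}
\int_DT(\nabla u):DX\,dx=0\quad\text{for all }X\in C_c^\infty(D;\R^N)\text{ with }\dv X=0 .
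\end{equation}
By de Rham's theorem, \eqref{eq:stat} holds if and only if \eqref{eq:law} holds in $D$ for some distribution $P$. We call $P$ a \emph{pressure}, and the measure $-\Delta_pu$ the \emph{density}.

Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] If $1<p\le N-1$, every $p$-superharmonic $v\in W^{1,p}_0(\Omega)$ is the weak limit in $W_0^{1,p}(\Omega)$ of a sequence of equilibria whose densities and pressures are nonnegative functions in $L^1(\Omega)$.
\item[(ii)] If $p>N-1$, the weak limit in $W_0^{1,p}(\Omega)$ of a sequence of equilibria is an equilibrium.
\end{itemize}
\end{theorem}

The construction behind (i) does not need a boundary.

\begin{theorem}\label{thm:body}
Let $1<p\le N-1$, let $\Omega$ be a bounded Lipschitz domain, $0\le\rho_0\in L^\infty(\Omega)$ and $\varepsilon>0$. There is an equilibrium in $\R^N$ whose density $\rho$ and pressure $P$ are nonnegative integrable functions vanishing outside $\Omega$, with
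\[
\rho\ge\rho_0\ \text{ in }\Omega,\qquad \|\rho-\rho_0\|_{L^1(\Omega)}<\varepsilon .
\]
\end{theorem}

\begin{remark}
Take $p=2$, $N=3$ and $\rho_0=1$. We obtain a fluid of finite mass and finite gravitational energy which occupies exactly $\Omega$, for instance a cube or a solid torus. It satisfies the hydrostatic equation in the usual symmetrized form
\[
\int P\dv X\,dx=\frac1{8\pi}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\,\rho(x)\rho(y)\,dx\,dy
\]
for all $X\in C_c^\infty(\R^3;\R^3)$, both integrals being absolutely convergent. Thus Lichtenstein's theorem is false for weak solutions of finite energy.
\end{remark}

Symmetry is restored by a bound on the gradient, however singular the density is.

\begin{theorem}\label{thm:rigid}
Let $N\ge2$, $1<p<\infty$, and let $u$ be a Lipschitz equilibrium in $D$. Assume either that $D$ is a ball, or that $p<N$, $D=\R^N$ and $\Delta_pu$ has compact support. Then, up to a translation, $u$ is radial and nonincreasing.
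\end{theorem}

\begin{remark}
Theorem \ref{thm:rigid} contains the symmetry of $C^1(\overline\Omega)$ solutions of \eqref{eq:pro} in a ball, as in \cite{Lions,KP,Serra,Zhan}. It also allows jumps of $\nabla u$ across free boundaries of unknown regularity. Since a ball carries nonradial concave Lipschitz functions vanishing on its boundary, Theorems \ref{thm:main} and \ref{thm:rigid} show that the conclusion of Theorem \ref{thm:main}(i) holds in a ball \emph{if and only if} $p\le N-1$.
\end{remark}

\begin{remark}
Our nonradial equilibria have unbounded gradient, and we do not claim that they solve \eqref{eq:pro} for some $f$. They show that, for $p\le N-1$, no estimate like that of \cite{CL} can follow from superharmonicity, \eqref{eq:law} and an energy bound alone. For $p>N-1$ we do not decide whether all equilibria in a ball, including those with unbounded gradient, are radial.
\end{remark}

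\subsection{Strategy of the proof and organization of the paper}

A radial equilibrium in $\R^{N-1}$, extended trivially to $\R^N$, is a filament under tension. When $p\le N-1$, lines have zero $p$-capacity. The filament can then be made so thin that its mass disappears while its tension stays fixed. In the limit it is a weightless string. Finitely many strings and a positive pressure approximately balance any admissible force, and we iterate this correction.

The iteration follows the convex integration scheme of De Lellis and Sz\'ekelyhidi \cite{DLS}. The filaments are superharmonic counterparts of the Mikado flows of \cite{DS}, concentrated as in \cite{MS,Luo}. The choice of strings by duality is modelled on the theory of Michell trusses \cite{BGS}. For Theorem \ref{thm:main}(ii) we adapt the concentration-cancellation argument of DiPerna and Majda \cite{DM}.

For Theorem \ref{thm:rigid} we follow Brock \cite{B00} in showing that continuous Steiner symmetrization does not lower the energy to first order. As there is no equation to test, we derive a Bernoulli law and compare the symmetrization with an inner variation. Brock's symmetry criterion requires $C^1$ regularity, so we prove a substitute for Lipschitz functions.

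Section \ref{sec:pre} collects some tools and Section \ref{sec:fil} contains the correction step. Theorems \ref{thm:main} and \ref{thm:body} are proved in Section \ref{sec:main}, and Theorem \ref{thm:rigid} in Section \ref{sec:rigid}.

\section{Preliminaries}\label{sec:pre}

We write $a(\xi)=|\xi|^{p-2}\xi$ and $\En(u)=\frac1p\int|\nabla u|^p$. The symmetric part of $DX$ is denoted by $EX$, and $|EX|$ is its operator norm. We use the comparison principle, the strong minimum principle and the weak Harnack inequality as in \cite{HKM}. If $\Delta_pu$ is bounded, then $u$ is locally $C^{1,\alpha}$ \cite{DiB}.

\subsection{Inner variations}

Let $u$ be locally Lipschitz with $-\Delta_pu=\mu\ge0$, and let $X$ be smooth with compact support. Changing variables, one sees that the energy of $u(x+\tau X(x))$ has derivative $\int T(\nabla u):DX$ at $\tau=0$. By convexity, this energy exceeds that of $u$ by at least $\int(u(x+\tau X)-u)\,d\mu$. Hence
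\begin{equation}\label{eq:inner}
\int T(\nabla u):DX\,dx\ge\limsup_{\tau\downarrow0}\int\frac{u(x+\tau X(x))-u(x)}{\tau}\,d\mu .
\end{equation}
Applying this to $\pm X$ gives
\begin{equation}\label{eq:C1}
\int T(\nabla u):DX\,dx=\int X\cdot\nabla u\,d\mu\qquad\text{if }u\in C^1 .
\end{equation}
In particular, $C^1(\overline\Omega)$ solutions of \eqref{eq:pro} are equilibria: for each $n$, the field $\min\{f(u),n\}\nabla u$ is a gradient.

\subsection{Concentrating perturbations}

The inequality
\begin{equation}\label{eq:mono}
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge c_p(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2
\end{equation}
implies that $(-\Delta_p)^{-1}:V(D)^*\to V(D)$ is uniformly continuous on bounded sets. We also need the following fact of Brezis--Lieb type.

\begin{lemma}\label{lem:split}
Let $\Phi$ be continuous on $\R^N$ and positively homogeneous of degree $r\in\{p-1,p\}$. Then $\Phi:L^p\to L^{p/r}$ is uniformly continuous on bounded sets. Moreover, let $\xi\in L^p$, let $\eta_j$ be bounded in $L^p$, and suppose that $\|\eta_j\|_{L^p(\R^N\setminus A_j)}\to0$ for some sets with $|A_j|\to0$. Then
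\[
\Phi(\xi+\eta_j)-\Phi(\xi)-\Phi(\eta_j)\to0\quad\text{in }L^{p/r}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the pointwise bound $|\Phi(\xi+\eta)-\Phi(\xi)|\le\varepsilon|\xi|^r+C_\varepsilon|\eta|^r$. For the second, apply the first on $A_j$, where $\xi$ is small in $L^p$, and on its complement, where $\eta_j$ is small.
\end{proof}

\subsection{Continuous Steiner symmetrization}\label{sub:css}

We recall the construction of \cite{B95,B00}. An interval with midpoint $c$ is translated so that its midpoint at time $\tau$ is $e^{-\tau}c$. Finitely many intervals move independently, and merge when they touch. This flow extends to a map $A\mapsto A^\tau$ on sets of finite measure in $\R$ which preserves measure and inclusion. For every Gaussian $\Gamma$ centered at $0$,
\begin{equation}\label{eq:riesz}
\int_{A^\tau}\int_{B^\tau}\Gamma(z-z')\,dz'dz\ge\int_A\int_B\Gamma(z-z')\,dz'dz .
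\end{equation}
Indeed, the interaction of two intervals increases as their midpoints approach each other, and the general case follows by approximation.

Write $x=(x',x_N)$. Let $U\ge0$ be $L$-Lipschitz and vanish outside the ball $B_R$ centered at $0$. Define $U^\tau$ by $\{U^\tau(x',\cdot)>t\}=\{U(x',\cdot)>t\}^\tau$. Then $U^\tau$ is $L$-Lipschitz and vanishes outside $B_R$, and
\[
|U^\tau-U|\le LR\tau,\qquad \En(U^\tau)\le\En(U).
\]
By uniform convexity, $U^\tau\to U$ in $W^{1,p}$. Since intervals move with speed at most $R$,
\begin{equation}\label{eq:up}
U^\tau(x)\le\max_{|s|\le R\tau}U(x+se_N).
\end{equation}
Since inclusion is preserved, for every compact vertical segment $J\ni x$ whose midpoint has height $c$,
\begin{equation}\label{eq:low}
U^\tau\big(x-(1-e^{-\tau})c\,e_N\big)\ge\min_JU .
\end{equation}

\section{Balancing a force by thin filaments}\label{sec:fil}

In this section $k:=N-1\ge p$, $\Omega$ is a bounded Lipschitz domain, and either $D=\Omega$ or $D=\R^N$.

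Let $K$ be the set of fields $X\in W^{1,2N}(\Omega;\R^N)$ such that $|EX|\le1$ a.e. and
\begin{itemize}
\item $X=0$ on $\partial\Omega$, if $D=\Omega$;
\item $X$ is orthogonal in $L^2(\Omega)$ to the infinitesimal rigid motions, if $D=\R^N$.
\end{itemize}
By the inequalities of Korn and Morrey, $K$ is a compact, convex and symmetric subset of $C(\overline\Omega;\R^N)$. For a continuous linear functional $F$ on this space we set $\|F\|=\max_KF$.

A \emph{state} is a pair $(\rho,P)$ of nonnegative functions, where $\rho\in L^\infty(\Omega)$ and $P$ is Lipschitz with compact support in $\Omega$. Both are extended by zero. The \emph{potential} of the state is the solution $u\in V(D)\cap C^1(D)$ of $-\Delta_pu=\rho$, and its \emph{force} is
\[
F(X)=\int_\Omega(\rho\nabla u-\nabla P)\cdot X\,dx .
\]
By \eqref{eq:C1} and mollification,
\begin{equation}\label{eq:force}
F(X)=\int_D\big(T(\nabla u)+PI\big):EX\,dx
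\end{equation}
for every continuous $X$ with compact support in $D$ and $EX\in L^\infty$. If $D=\R^N$, then $F$ vanishes on every infinitesimal rigid motion $X$. To see this, apply \eqref{eq:force} to $\chi(x/R)X(x)$, with $\chi$ a cutoff, and let $R\to\infty$, using $T(\nabla u)\in L^1$.

The aim of this section is the following proposition.

\begin{proposition}\label{pro:step}
Let $(\rho,P)$ be a state with potential $u$ and force $F$, and let $\varepsilon>0$. There is a state $(\rho',P')$, with potential $u'$ and force $F'$, such that $\rho'\ge\rho$, $P'\ge P$ and
\begin{gather*}
\|F'\|+\|\rho'-\rho\|_{L^1}+\|u'-u\|_{L^p(\Omega)}<\varepsilon,\\
\max\big\{\|\nabla u'-\nabla u\|_{L^p}^p,\ \|P'-P\|_{L^1}\big\}\le N^2\|F\|+\varepsilon .
\end{gather*}
\end{proposition}

We use two kinds of elementary forces. Let $\ell$ be a line with unit direction $e$, and let $\zeta\ge0$ satisfy $\zeta,\zeta^{p-1}\in C^1_c(\Omega)$. The corresponding \emph{string} is the functional
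\[
S_{\ell,\zeta}(X)=\frac1k\int_\ell(X\cdot e)\,\partial_e\zeta^p\,d\Ha^1,\qquad\text{with cost }\int_\ell\zeta^p\,d\Ha^1 .
\]
For $0\le Q\in C_c^\infty(\Omega)$ we set $G_Q(X)=-\int X\cdot\nabla Q$, with cost $\int Q$. The next lemma balances $F$ by such forces, and the one after it realizes each string by a filament.

\begin{lemma}\label{lem:strings}
For every $\varepsilon>0$ there are $Q$ and finitely many strings $S_i$, of total cost at most $N^2\|F\|$, such that $\|F+G_Q+\sum_iS_i\|<\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex set of all sums $G_Q+\sum_iS_i$ of total cost at most $N^2\|F\|$. Since $K$ is compact and convex, the minimax theorem \cite{Fan} gives
\[
\inf_{G\in\mathcal C}\|F+G\|=\max_{X\in K}\,\inf_{G\in\mathcal C}(F+G)(X).
\]
Fix $X\in K$. Let $\lambda\in[0,\infty]$ be the least number such that $-G(X)\le\lambda\,\mathrm{cost}(G)$ for all elementary forces $G$. We claim that $\|EX\|_{L^\infty}\le N^2\lambda$.

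We may assume $\lambda<\infty$. Integrating the inequality for $S_{\ell,\zeta}$ over all lines parallel to $e$, we find
\[
\int\zeta^p\,(EX\,e)\cdot e\,dx\le k\lambda\int\zeta^p\,dx .
\]
Since $\zeta^p$ may concentrate at any point, all eigenvalues of $EX$ are at most $k\lambda$ a.e. The inequality for $G_Q$ gives $\dv X\ge-\lambda$. Hence all eigenvalues are at least $-(1+k^2)\lambda$, and the claim follows.

Consequently
\[
F(X)\le\|F\|\,\|EX\|_{L^\infty}\le-\inf_{G\in\mathcal C}G(X),
\]
and so $\inf_{\mathcal C}\|F+G\|=0$.
\end{proof}

\begin{lemma}\label{lem:filament}
Let $(\rho,P)$ be a state with potential $u$ and force $F$, and let $S=S_{\ell,\zeta}$ be a string of cost $\theta$. For $0<r<1$ there are states $(\rho_r,P_r)$ with $\rho_r\ge\rho$ and $P_r\ge P$, whose potentials $u_r$ and forces $F_r$ satisfy, as $r\to0$,
\begin{gather}
\|F_r-F-S\|+\|\rho_r-\rho\|_{L^1}+\|u_r-u\|_{L^p(\Omega)}\to0,\label{eq:f1}\\
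\|P_r-P\|_{L^1}\to\Big(\frac1p-\frac1k\Big)\theta,\label{eq:f2}\\
\|\xi+\nabla u_r-\nabla u\|_{L^p}^p\to\|\xi\|_{L^p}^p+\theta\quad\text{for every }\xi\in L^p(D;\R^N).\label{eq:f3}
\end{gather}
\end{lemma}

\begin{proof}
Choose coordinates $x=(y,z)\in\R^k\times\R$ in which $\ell=\{y=0\}$ and $e=e_N$.

\emph{Step 1: the straight filament.} Set
\[
Z_r(y)=-\frac{m_r\,y}{\max\{|y|,r\}^k},\qquad \nu_r=-\dv Z_r=km_rr^{-k}\,1_{\{|y|<r\}},
\]
where $m_r>0$ is fixed by $\int_{|y|<1}|Z_r|^{p'}dy=1$ and $p'=p/(p-1)$. Then
\[
1\ge c\,m_r^{p'}\int_r^1s^{-\frac{k-1}{p-1}}\,ds .
\]
Since $p\le k$, the integral diverges as $r\to0$. Therefore $m_r\to0$.

Let $W_r\in C^1(\R^k)$ be the radial function with $a(\nabla W_r)=Z_r$ that vanishes for $|y|=1$. Then $-\Delta_pW_r=\nu_r$. Both $W_r$ and $\nabla W_r$ tend to zero locally uniformly in $\R^k\setminus\{0\}$. Hence $|\nabla W_r|^p\rightharpoonup\delta_0$ as measures, $Z_r\rightharpoonup0$ in $L^{p'}_{\rm loc}$ and, by Rellich's theorem, $W_r\to0$ in $L^p_{\rm loc}$.

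Let $\Pi_r=km_rr^{-k}\big(W_r-W_r|_{|y|=r}\big)_+$. This function is Lipschitz, nonnegative, supported in $\{|y|\le r\}$, and $\nabla\Pi_r=\nu_r\nabla W_r$. We regard all these functions as functions on $\R^N$. By \eqref{eq:C1}, the $N\times N$ matrix field
\[
M_r=T(\nabla W_r)+\Pi_rI
\]
is divergence free. It depends only on $y$, and $(M_r)_{iN}=0$ for $i\le k$.

Let $\chi\in C_c^\infty(\R^k)$ equal $1$ near $0$. For $i,j\le k$,
\[
\int_{\R^k}\chi\,(M_r)_{ij}\,dy=-\int_{\R^k}y_j\,(M_r\nabla\chi)_i\,dy\to0 .
\]
Taking the trace over $i\le k$ gives $1-\frac kp+k\int\Pi_r\,dy\to0$, that is, $\int\Pi_r\,dy\to\frac1p-\frac1k$. So $M_r$ is bounded in $L^1_{\rm loc}$ and concentrates on $\ell$. Since $(M_r)_{NN}=\Pi_r-\frac1p|\nabla W_r|^p$, we conclude that
\begin{equation}\label{eq:tension}
M_r\,dx\rightharpoonup-\frac1k\,e\otimes e\;\Ha^1|_\ell\qquad\text{as measures in }\R^N .
\end{equation}

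\emph{Step 2: the new state.} Define
\[
\rho_r=\rho+\zeta^{p-1}\nu_r,\qquad P_r=P+\zeta^p\,\Pi_r,\qquad w_r=\zeta W_r .
\]
Then $\|\rho_r-\rho\|_{L^1}\le Cm_r\to0$, and \eqref{eq:f2} holds. Moreover $w_r\to0$ and $\nabla w_r-\zeta\nabla W_r\to0$ in $L^p$. By Lemma \ref{lem:split},
\[
a(\nabla u+\nabla w_r)-a(\nabla u)-\zeta^{p-1}Z_r\to0\quad\text{in }L^{p'} .
\]
It follows that
\[
-\Delta_p(u+w_r)=\rho_r-Z_r\cdot\nabla\zeta^{p-1}+o(1)\quad\text{in }V(D)^* .
\]
The middle term tends to zero weakly in $L^{p'}(\Omega)$, hence strongly in $V(D)^*$. By the uniform continuity of $(-\Delta_p)^{-1}$,
\begin{equation}\label{eq:close}
u_r-u-w_r\to0\quad\text{in }V(D).
\end{equation}
In particular $u_r\to u$ in $L^p(\Omega)$. Lemma \ref{lem:split} now yields \eqref{eq:f3}, and also
\begin{equation}\label{eq:Tsplit}
T(\nabla u_r)+P_rI-\big(T(\nabla u)+PI\big)-\zeta^pM_r\to0\quad\text{in }L^1 .
\end{equation}

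\emph{Step 3: the new force.} Let $\eta\in C_c^\infty(\Omega)$ equal $1$ near the support of $\zeta$. The limits below are uniform in $X\in K$. By \eqref{eq:close},
\[
(F_r-F)\big((1-\eta)X\big)=\int_\Omega\rho\,(1-\eta)X\cdot\nabla(u_r-u)\,dx\to0 .
\]
The fields $E(\eta X)$ are uniformly bounded. Hence \eqref{eq:force}, \eqref{eq:Tsplit} and $\dv M_r=0$ give
\[
(F_r-F)(\eta X)=\int\zeta^pM_r:EX\,dx+o(1)=-\int X\cdot M_r\nabla\zeta^p\,dx+o(1).
\]
The measures $M_r\nabla\zeta^p\,dx$ have bounded mass, and $K$ is compact in the uniform norm. By \eqref{eq:tension}, the last expression therefore converges to $S(X)$ uniformly on $K$. This proves \eqref{eq:f1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:step}]
Take $Q$ and $S_1,\dots,S_n$ from Lemma \ref{lem:strings}, with $\varepsilon/2$ in place of $\varepsilon$. The state $(\rho,P+Q)$ has potential $u^0=u$ and force $F+G_Q$. Starting from it, apply Lemma \ref{lem:filament} to $S_1,\dots,S_n$ in turn, obtaining potentials $u^1,\dots,u^n$. At the $i$-th application use \eqref{eq:f3} with $\xi=\nabla u^{i-1}-\nabla u$, and take $r$ so small that all errors are less than $\varepsilon/(2n)$. Up to these errors, each of the quantities $\|\nabla u^i-\nabla u\|^p_{L^p}$ and $\int P$ increases by at most the cost of $S_i$. The last state has the required properties.
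\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:body}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:body} and of Theorem \ref{thm:main}(i)]
Start from a state $(\rho_0,0)$, with potential $u_0$ and force $F_0$. For $n\ge1$, obtain $(\rho_n,P_n)$ from $(\rho_{n-1},P_{n-1})$ by Proposition \ref{pro:step}, with $2^{-n}\varepsilon$ in place of $\varepsilon$. Since $\|F_n\|<2^{-n}\varepsilon$ for $n\ge1$, all increments are summable. Thus $\rho_n\uparrow\rho$ and $P_n\uparrow P$ in $L^1(\Omega)$, and $u_n\to u$ in $V(D)$. We have $-\Delta_pu=\rho$ and
\begin{equation}\label{eq:final}
\|\rho-\rho_0\|_{L^1}+\|u-u_0\|_{L^p(\Omega)}<\varepsilon,\qquad\|\nabla u-\nabla u_0\|_{L^p}^p\le C(N,p)\big(\|F_0\|+\varepsilon\big).
\end{equation}
Let $X\in C_c^\infty(D;\R^N)$. Its restriction to $\Omega$ is a multiple of an element of $K$, up to an infinitesimal rigid motion if $D=\R^N$. Hence $F_n(X)\to0$. Passing to the limit in \eqref{eq:force}, we obtain \eqref{eq:law} in $D$. With $D=\R^N$, this proves Theorem \ref{thm:body}.

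Now let $D=\Omega$. We first check that
\begin{equation}\label{eq:F0}
\|F_0\|\le C(N,p)\,\En(u_0).
\end{equation}
Extend $X\in K$ by zero. As $\Omega$ is Lipschitz, there are a finite partition of unity $\chi_i$ near $\overline\Omega$ and vectors $b_i$ such that $X_h=\sum_i\chi_i\,X(\cdot+hb_i)$ has compact support in $\Omega$ for small $h>0$. Then $X_h\to X$ uniformly. Since $\sum_i\nabla\chi_i=0$ in $\Omega$, we also have $\|EX_h\|_{L^\infty}\le1+o(1)$. Applying \eqref{eq:force} to $X_h$ proves \eqref{eq:F0}.

Let $v\in W_0^{1,p}(\Omega)$ be $p$-superharmonic. Then $-\Delta_pv$ is nonnegative on all nonnegative functions in $W^{1,p}_0(\Omega)$. By the Hahn--Banach theorem, it is the limit in $W^{-1,p'}(\Omega)$ of bounded nonnegative functions $\rho_0^j$. Their potentials converge to $v$ in $W_0^{1,p}(\Omega)$. Run the construction from $(\rho_0^j,0)$ with $\varepsilon=1/j$. By \eqref{eq:final} and \eqref{eq:F0}, the resulting equilibria are bounded in $W_0^{1,p}(\Omega)$ and converge to $v$ in $L^p(\Omega)$. Hence they converge weakly to $v$.
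\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let the equilibria $u_j$ converge weakly to $u$, and extend $v_j=u_j-u$ by zero. Fix a unit vector $e$ and put $\vartheta=(N-1)/p<1$. The Gagliardo--Nirenberg inequality on hyperplanes and H\"older's inequality give
\[
\int_\R\|v_j\|^p_{L^\infty(\{x\cdot e=s\})}\,ds\le C\|v_j\|_{L^p}^{p(1-\vartheta)}\|\nabla v_j\|_{L^p}^{p\vartheta}\to0 .
\]
So there are $\varepsilon_j\downarrow0$ and sets $J_j\subset\R$ with $|J_j|\to0$ such that $|v_j|\le\varepsilon_j$ a.e. outside $\Sigma_j=\{x\cdot e\in J_j\}$.

We now argue as in \cite{BM}. Let $\hat v_j$ be the truncation of $v_j$ at the levels $\pm\varepsilon_j$, and let $0\le\zeta\in C_c^\infty(\Omega)$. Since $-\Delta_pu_j\ge0$,
\[
|\langle-\Delta_pu_j,\zeta\hat v_j\rangle|\le\varepsilon_j\langle-\Delta_pu_j,\zeta\rangle\le C\varepsilon_j .
\]
Moreover $\hat v_j\to0$ uniformly and weakly in $W^{1,p}$. Therefore
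\[
\int\zeta\,\big(a(\nabla u_j)-a(\nabla u)\big)\cdot\nabla\hat v_j\,dx\to0,
\]
and \eqref{eq:mono} yields
\begin{equation}\label{eq:off}
1_{\Omega\setminus\Sigma_j}\nabla u_j\to\nabla u\quad\text{in }L^p_{\rm loc}(\Omega).
\end{equation}
In particular $\nabla u_j\to\nabla u$ in measure. Thus $a(\nabla u_j)\rightharpoonup a(\nabla u)$, and $u$ is $p$-superharmonic.

Along a subsequence, $T(\nabla u_j)\,dx\rightharpoonup T(\nabla u)\,dx+R$ in $\Omega$, where $R$ is a measure with values in the symmetric matrices. It does not depend on $e$. By \eqref{eq:off}, $1_{\Sigma_j}T(\nabla u_j)\,dx\rightharpoonup R$. Let $H_j''=1_{J_j}$ with $H_j(0)=H_j'(0)=0$, and let $e'\perp e$ be a unit vector. Set
\[
\varphi_j=\zeta\,H_j(x\cdot e),\qquad X_j=(\partial_e\varphi_j)\,e'-(\partial_{e'}\varphi_j)\,e .
\]
The field $X_j$ is Lipschitz, compactly supported and divergence free. By mollification it is admissible in \eqref{eq:stat}. Since $H_j,H_j'\to0$ locally uniformly, $DX_j-\zeta1_{\Sigma_j}e'\otimes e\to0$ in $L^\infty$. Hence $\int\zeta\,d(Re\cdot e')=0$.

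This holds for all $\zeta$ and all orthonormal pairs $e,e'$. So $R$ is a scalar measure times the identity, and \eqref{eq:stat} passes to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Let $u\not\equiv0$ be as in Theorem \ref{thm:rigid}, with Lipschitz constant $L$ and density $\mu$. If $D$ is a ball, we center it at $0$ and extend $u$ by zero. In this case $\mu(D)<\infty$, since $\nabla u$ is bounded.

If $D=\R^N$, then $u\in L^{Np/(N-p)}$ is $p$-harmonic near infinity, so it tends to zero there. Comparison with the fundamental solution and the interior gradient estimate give, for large $|x|$,
\begin{equation}\label{eq:decay}
C^{-1}|x|^{-\alpha}\le u(x)\le C|x|^{-\alpha},\qquad|\nabla u(x)|\le C|x|^{-\alpha-1},\qquad\alpha=\frac{N-p}{p-1}.
\end{equation}

In both cases $u>0$ in $D$. For $t>0$, the set $\{u<t\}\subset\R^N$ contains the exterior of a ball and, by the minimum principle, has no bounded component. Hence it is connected.

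Call a pair $(\ell,t)$ of a line and a positive level \emph{regular} if $\ell\cap\{u=t\}$ is finite and, at each of its points, $u$ is differentiable with nonzero derivative along $\ell$. For each direction, a.e. pair is regular, by Rademacher's theorem and the one-dimensional area formula. The components of $\ell\cap\{u>t\}$ are called \emph{chords}. A chord with endpoints $x,y$ is \emph{symmetric} if $\nabla u(y)$ is the reflection of $\nabla u(x)$ across $(y-x)^\perp$.

\begin{proposition}\label{pro:chords}
For each direction and a.e. pair $(\ell,t)$ with $\ell$ in that direction, all chords are symmetric.
\end{proposition}

It suffices to treat the direction $e_N$, and we need two lemmas. By \eqref{eq:inner}, $|\int T(\nabla u):DX|\le L\int|X|\,d\mu$. So there is a bounded Borel field $g$ with
\begin{equation}\label{eq:g}
\int T(\nabla u):DX\,dx=\int X\cdot g\,d\mu\qquad\text{for }X\in C_c^\infty(D;\R^N).
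\end{equation}
Thus the pressure belongs to $BV_{\rm loc}(D)$, and $DP=g\mu$. For $x\in D$, let $c(x)$ be the midpoint of the component of $\{z:u(x',z)\ge u(x)\}$ containing $x_N$.

\begin{lemma}\label{lem:bernoulli}
For every $t_0\ge0$ we have $\int_{\{u>t_0\}}c\,g_N\,d\mu=0$.
\end{lemma}

\begin{proof}
We first show that $u$ is constant along the level surfaces of $P$. By approximation in $L^1(\mu)$, \eqref{eq:inner} and \eqref{eq:g} imply
\[
\int Y\cdot g\,d\mu\ge\limsup_{\tau\downarrow0}\int\frac{u(x+\tau Y(x))-u(x)}\tau\,d\mu
\]
for every bounded Borel field $Y$. Let $Y(x)$ be the gradient at $x$ of the restriction of $u$ to $x+g(x)^\perp$, when $g(x)\neq0$ and this gradient exists. Let $Y(x)=0$ otherwise. The inequality becomes $0\ge\int|Y|^2d\mu$, so $Y=0$ $\mu$-a.e.

By the coarea formula \cite[Theorem 3.40]{AFP}, for a.e. $s$ the set $A_s=\{P>s\}$ has locally finite perimeter in $D$, with inner normal $n=g/|g|$. Lipschitz functions have a tangential gradient $\nabla^\top$ a.e. on $\partial^*A_s$ \cite[Theorem 2.90]{AFP}. We have just proved that $\nabla^\top u=0$ a.e. on $\partial^*A_s$, for a.e. $s$.

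For Lipschitz $\phi$ with compact support in $D$,
\[
\int_{\partial^*A_s}\big(n_i\nabla^\top_j\phi-n_j\nabla^\top_i\phi\big)\,d\Ha^{N-1}=0 .
\]
For smooth $\phi$ this is the Gauss--Green formula. The general case follows by mollification, since the tangential gradients converge weakly$^*$ on each $C^1$ hypersurface. Take $\phi=\zeta\chi(u)$ with $\zeta\in C_c^\infty(\R^N)$ and $\chi\in C_c^1((0,\infty))$, and integrate in $s$. We find that the measure $\chi(u)g\mu$ is curl free in $\R^N$. By dominated convergence, the same holds for $\chi=1_{[t,t')}$ with $0<t<t'$.

Fix $\delta>0$ and let $t_i=t_0+i\delta$. For $i\ge1$ we can write
\[
1_{\{t_i\le u<t_{i+1}\}}\,g\mu=DP_i,\qquad P_i\in BV_{\rm loc}(\R^N).
\]
We may take $P_i=0$ on the connected open set $\{u<t_i\}$. For $t_i\le u(x)<t_{i+1}$ and $i\ge1$, let $c_\delta(x)$ be the midpoint of the component of $\{z:u(x',z)>t_{i-1}\}$ containing $x_N$. Set $c_\delta=0$ elsewhere.

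For a.e. $x'$, the function $P_i(x',\cdot)$ vanishes near both ends of each such component. Its derivative therefore has zero total mass on the component. By slicing \cite[Section 3.11]{AFP}, $\int c_\delta\,dD_NP_i=0$. Summing over $i$ gives $\int c_\delta\,g_N\,d\mu=0$. Finally, $c_\delta\to c$ pointwise on $\{u>t_0\}$ as $\delta\to0$, and the convergence is bounded on the support of $\mu$.
\end{proof}

The second lemma extends the criterion in \cite[Theorem 6.2]{B00} to Lipschitz functions. We use the nonlocal approximation of $\En$ from \cite{BBM}; for the decay of nonlocal energies under symmetrization, compare \cite{CHVY}.

\begin{lemma}\label{lem:gain}
There is a function $\gamma(x',t)\ge0$, defined for a.e. $(x',t)\in\R^{N-1}\times(0,\infty)$, which vanishes only if all vertical chords over $x'$ at level $t$ are symmetric, and which has the following property. If $t_0\ge0$ and $U=(u-t_0)_+$ has compact support, then
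\[
\liminf_{\tau\downarrow0}\frac{\En(U)-\En(U^\tau)}\tau\ge\int_{t_0}^\infty\int_{\R^{N-1}}\gamma\,dx'\,dt .
\]
\end{lemma}

\begin{proof}
By dominated convergence, as $\varepsilon\to0$,
\[
\En_\varepsilon(U):=\varepsilon^{-N-p}\iint\big(U(x)-U(y)\big)_+^p\,e^{-|x-y|^2/\varepsilon^2}dx\,dy\to C(N,p)\,\En(U),
\]
and likewise for $U^\tau$. We use the identity $(b-b')_+^p=p(p-1)\iint_{b'\le s<t<b}(t-s)^{p-2}ds\,dt$ and substitute $y'=x'+\varepsilon h$, $s=t-\varepsilon\sigma$. This gives
\[
\En_\varepsilon(U)=p(p-1)\int_{t_0}^\infty\!\int_{\R^{N-1}}\int_{\R^{N-1}}\int_0^{(t-t_0)/\varepsilon}\sigma^{p-2}e^{-|h|^2}J_\varepsilon(A,B_\varepsilon)\,d\sigma\,dh\,dx'dt,
\]
where $A=\{u(x',\cdot)>t\}$, $B_\varepsilon=\{u(x'+\varepsilon h,\cdot)>t-\varepsilon\sigma\}$ and
\[
J_\varepsilon(A,B)=\varepsilon^{-2}\int_A\int_{\R\setminus B}e^{-(z-z')^2/\varepsilon^2}dz'dz .
\]
The same formula holds for $U^\tau$, with $A^\tau$ and $B_\varepsilon^\tau$. By \eqref{eq:riesz}, $J_\varepsilon(A,B_\varepsilon)\ge J_\varepsilon(A^\tau,B^\tau_\varepsilon)$.

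Fix a regular pair $(x',t)$ and fix $(h,\sigma)$. Let $x_i^-$ and $x_i^+$ be the endpoints of the $i$-th chord, and set
\[
d_i^\pm=\frac{\sigma+\nabla_{x'}u(x_i^\pm)\cdot h}{|\partial_Nu(x_i^\pm)|},\qquad d_i^\pm(\tau)=\frac{d_i^++d_i^-}2\pm e^{-\tau}\,\frac{d_i^+-d_i^-}2 .
\]
Since $u$ is differentiable at $x_i^\pm$, the set $B_\varepsilon$ lies between two finite unions of intervals, each obtained from $A$ by moving the endpoints outward by $\varepsilon d_i^\pm+o(\varepsilon)$. Let $\tau$ be smaller than the first collision time of the intervals of $A$, which is positive. As the flow preserves inclusion, $B_\varepsilon^\tau$ is related to $A^\tau$ in the same way, with $d_i^\pm(\tau)$ in place of $d_i^\pm$. Therefore
\[
J_\varepsilon(A^\tau,B_\varepsilon^\tau)\to\sum_{i,\pm}\Psi\big(d_i^\pm(\tau)\big),\qquad\Psi(d)=\int_{-\infty}^0\int_d^\infty e^{-(z-z')^2}dz'dz .
\]
Note that $\Psi''(d)=e^{-d^2}>0$. Fatou's lemma, applied first as $\varepsilon\to0$ and then as $\tau\to0$, proves the inequality with
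\[
\gamma=C'(N,p)\int_{\R^{N-1}}\int_0^\infty\sigma^{p-2}e^{-|h|^2}\sum_i\big(\Psi'(d_i^+)-\Psi'(d_i^-)\big)(d_i^+-d_i^-)\,d\sigma\,dh .
\]
If $\gamma(x',t)=0$, the linear functions $d_i^+$ and $d_i^-$ of $(h,\sigma)$ coincide for each $i$. This means that each chord is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:chords}]
Take $t_0=0$ if $D$ is a ball, and $t_0>0$ small if $D=\R^N$. Set $O=\{u>t_0\}$ and $U=(u-t_0)_+$. For $X\in C_c^\infty(O;\R^N)$, let $w_\tau(x)=U^\tau(x+\tau X(x))$. Since $U^\tau\to U$ in $W^{1,p}$, a change of variables and \eqref{eq:g} give
\begin{equation}\label{eq:w1}
\En(w_\tau)=\En(U^\tau)+\tau\int X\cdot g\,d\mu+o(\tau).
\end{equation}
By convexity,
\begin{equation}\label{eq:w2}
\En(w_\tau)-\En(U)\ge\int_Oa(\nabla u)\cdot\nabla(w_\tau-U)\,dx=\int_O(w_\tau-U)\,d\mu-\int U^\tau d\mu_0 .
\end{equation}
In the ball we may take $\mu_0=0$, because $w_\tau-U$ vanishes on $\partial D$. In $\R^N$, $\mu_0$ is a nonnegative measure on $\{u=t_0\}$ of mass at most $\mu(\R^N)$. It arises as a weak limit of $h^{-1}|\nabla u|^p1_{\{0<U<h\}}$ when one tests $-\Delta_pu=\mu$ with $(w_\tau-U)\min\{1,U/h\}$ and lets $h\to0$. By \eqref{eq:up} and \eqref{eq:decay}, the last integral in \eqref{eq:w2} is at most $Ct_0\tau$ for small $\tau$, with $C$ independent of $t_0$.

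By \eqref{eq:low}, for every $x\in O$,
\[
w_\tau(x)\ge U(x)-L\big|\tau X(x)+(1-e^{-\tau})c(x)e_N\big| .
\]
Combining this with \eqref{eq:w1}, \eqref{eq:w2} and Lemma \ref{lem:gain}, we obtain
\[
\int_{t_0}^\infty\int_{\R^{N-1}}\gamma\,dx'dt\le\int X\cdot g\,d\mu+L\int_O|X+c\,e_N|\,d\mu+Ct_0 .
\]
Let $X\to-c\,e_N$ in $L^1(O,\mu)$. By Lemma \ref{lem:bernoulli}, the right-hand side tends to $Ct_0$. If $D=\R^N$, let $t_0\to0$. In both cases $\gamma=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\emph{Step 1: for a.e. $t>0$, each component of $\{u>t\}$ is a ball on whose boundary $|\nabla u|$ is a.e. constant.}

For a.e. $t$, the set $\Sigma=\{u=t\}$ is countably rectifiable and has finite $\Ha^{N-1}$ measure. At a.e. point of $\Sigma$, the function $u$ is differentiable, $\nabla u\neq0$, and $n=\nabla u/|\nabla u|$ is normal to $\Sigma$. By Proposition \ref{pro:chords} and Fubini's theorem, we may also assume that the chords at level $t$ are symmetric on a.e. line. The projection of $\Sigma$ along $e$ has Jacobian $|n\cdot e|$. Hence, for a.e. $x\in\Sigma$ and a.e. unit vector $e$ with $e\cdot n(x)>0$, the chord issuing from $x$ in direction $e$ is symmetric. Denote its other endpoint by $y(x,e)$.

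Write $x\sim y$ if $x\ne y$ and $n(y)$ is the reflection of $n(x)$ across $(y-x)^\perp$. In that case
\[
n(x)=n(y)+\kappa(x,y)(y-x),\qquad\kappa(x,y)=\frac{2\,n(y)\cdot(x-y)}{|x-y|^2}=\frac{2\,n(x)\cdot(y-x)}{|x-y|^2}.
\]
Fix $y$. The first expression for $\kappa$ is smooth in $x\in\R^N\setminus\{y\}$. At a point $x\sim y$ its gradient is $2|x-y|^{-2}n(x)$, which is normal to $\Sigma$. Thus, on $\{x:x\sim y\}$, the field $n$ agrees with a smooth map whose tangential differential there is $-\kappa(x,y)\,\mathrm{Id}$.

Two smooth maps have the same tangential differential a.e. on the subset of $\Sigma$ where they agree. So $\kappa(x,y)=\kappa(x,y')$ for a.e. $x$ with $x\sim y$ and $x\sim y'$. By Fubini's theorem, for a.e. $x$ the function $\kappa(x,\cdot)$ is a.e. constant on $\{y:x\sim y\}$.

Radial projection from $x$ maps $\Ha^{N-1}$-null sets to null sets of directions. Therefore, for a.e. $x$, almost all points $y(x,e)$ lie on the boundary of a single ball $B$, which has inner normal $n(x)$ at $x$. By continuity, $u\ge t$ in $B$ and $u=t$ on $\partial B$. By the strong minimum principle, $B$ is a component of $\{u>t\}$. Since the chords are symmetric, $|\nabla u|=|\nabla u(x)|$ a.e. on $\partial B$. Every component arises in this way, because the lower endpoints of its vertical chords form a set of positive measure.

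\emph{Step 2: the balls are concentric.}

Let $u(x_0)=M=\max u$. For $0<t<M$, let $B^t$ be the component of $\{u>t\}$ containing $x_0$. Since $B^t=\bigcup_{s>t}B^s$, it is a ball for every $t$. Denote its center by $z(t)$ and its radius by $R(t)$.

Let $s$ range in a compact subset of $(0,M)$. The weak Harnack inequality and comparison with a radial $p$-harmonic function give
\[
u-s\ge c_0\operatorname{dist}(\cdot,\partial B^s)\quad\text{in }B^s,
\]
with $c_0>0$ independent of $s$. For $t>s$ close to $s$, the ball $B^t\subset B^s$ therefore contains the ball of center $z(s)$ and radius $R(s)-(t-s)/c_0$. Hence
\[
|z(t)-z(s)|\le R(s)-R(t)\le(t-s)/c_0,
\]
so $z$ and $R$ are locally Lipschitz.

Differentiate the identity $u(z(t)+R(t)\omega)=t$, where $|\omega|=1$. By Step 1, for a.e. $t$ there is $m>0$ such that
\[
-m\big(z'(t)\cdot\omega+R'(t)\big)=1\quad\text{for a.e. }\omega .
\]
Thus $z'=0$ a.e., and $z$ is constant. Consequently $u$ is radial and nonincreasing in $\bigcup_{t>0}B^t$. Since $u$ vanishes on the boundary of this set and is positive in $D$, the set is all of $D$.
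\end{proof}

\end{document}
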